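\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\oM{\overline{M}}
\def\cM{\overline{\mathcal M}}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\bP{\mathbb P}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Equations for $\oM_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in large genus every ample line bundle of the form
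$a\lambda-b\delta$ on the coarse moduli space $\oM_g$ embeds it as an
intersection of quadrics. No power has to be taken. In particular this holds
for the first multiple of the log canonical class that descends to $\oM_g$.
The coordinate ring is Koszul, the ideal is generated by Segre quadrics, which
have rank at most $4$, and the syzygies are linear for at least $2^{g/2}$ steps.
The same results hold for $\oM_{g,n}$ when $n\le 2^{g/20}$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\cM_{g,n}$ be the stack of stable $n$-pointed curves of genus $g\ge3$
over $\bC$, and let $\oM_{g,n}$ be its coarse moduli space. Write $\lambda$ for
the Hodge class, $\psi=\sum\psi_i$ for the total cotangent class, and $\delta$
for the boundary. The log canonical bundle is
$$
\kappa:=K_{\cM_{g,n}}+\delta=13\lambda+\psi-\delta .
$$
In genus zero Keel and Tevelev \cite{KT} proved that $\kappa$ is very ample,
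that its coordinate ring is Koszul, and that the ideal is generated by the
equations of Segre embeddings. We prove the corresponding statements in large
genus.

There is one evident obstruction. If an automorphism of a curve acts
non-trivially on the fibre of a line bundle, then that curve is a base point.
So we can only consider line bundles that \emph{descend}, that is, come from
$\oM_{g,n}$. It turns out that nothing more is needed.

Let $L$ and $F$ be line bundles on the stack. Sections $u,u'$ of $F$ and
$v,v'$ of $L\otimes F^{-1}$ give a \emph{Segre quadric}
$$
(uv)\cdot(u'v')-(uv')\cdot(u'v)\ \in\ \Sym^2H^0(L).
$$
It has rank at most $4$ and vanishes on the image of the moduli space.

\begin{Theorem}\label{main}
There is a constant $g_0$ with the following property. Let $g\ge g_0$ and
$0\le n\le 2^{g/20}$. Let
$$
L=a\lambda+b(\psi-\delta),\qquad a>11b>0,
$$
be a line bundle that descends to $\oM_{g,n}$. Then $L$ is very ample, and the
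homogeneous ideal of
$$
\oM_{g,n}\subset\bP(H^0(L)^*)
$$
is generated by Segre quadrics.
\end{Theorem}

For $n=0$ the inequalities say exactly that $L$ is ample \cite{CH}. For any $n$
they hold for the positive multiples of $\kappa$. We also control the higher
syzygies.

\begin{Theorem}\label{koszul}
For $g,n,L$ as in Theorem~\ref{main}, the ring
$\bigoplus_{k\ge0}H^0(\oM_{g,n},L^k)$ is Koszul. In particular the embedding is
projectively normal.
\end{Theorem}

Recall that a projectively normal embedding has the Green--Lazarsfeld
property $N_p$ if, for $1\le i\le p$, the $i$-th term of the minimal resolution
of its coordinate ring over the polynomial ring is generated in degree $i+1$.

\begin{Theorem}\label{np}
For $g,n,L$ as in Theorem~\ref{main}, the embedding satisfies $N_p$ for all
$p\le 2^{g/2}$.
\end{Theorem}

By contrast, the log canonical embedding of $\oM_{0,5}$ already fails $N_3$
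\cite[\S1]{KT}. The three theorems are special cases of an explicit statement
about arbitrary line bundles. Put
$$
\alpha:=12\lambda+\psi-\delta,\qquad N:=2g+n,\qquad
P:=\prod_{\substack{5\le\ell\le g+1\\ \ell\ \mathrm{prime}}}\ell ,
$$
and let $E$ be the largest order of an automorphism of a stable curve of
genus~$g$.

\begin{Theorem}\label{effective}
Let $g\ge3$, $n\ge0$, $p\ge1$, and suppose that
$\tau:=12(p+2)N^{16}E^3$ is at most $P$. Let $L$ be any line bundle on
$\oM_{g,n}$ such that $L-\tau\alpha$ is nef. Then $L$ is very ample, its
coordinate ring is Koszul, its ideal is generated by Segre quadrics, and it
satisfies $N_p$.
\end{Theorem}

\begin{Remark}
We have not computed $g_0$. We do not know whether Theorem~\ref{main} holds in
small genus, or without a bound on $n$. For arbitrary $g\ge3$ and $n$,
Theorem~\ref{criterion} gives the same conclusions for an explicit power
of~$L$.
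\end{Remark}

The genus zero results of \cite{KT} were made more explicit in \cite{MR,GGL},
and projective normality was extended to log canonical models of hyperplane
arrangements in \cite{EFL}. In higher genus, general results apply to
sufficiently high powers of $L$: these are Koszul \cite{Ba,ERT} and are cut
out by $2\times2$ minors \cite{SS}, as was first shown for curves in \cite{EKS}.
The effective syzygy theorem of \cite{EL} needs a smooth variety and a very
ample bundle to start from. Koll\'ar's effective freeness theorem \cite{Ko}
allows singularities, but takes a power that grows with the dimension. We know
of no earlier theorem giving the equations of $\oM_g$, for large $g$, in its
first log canonical embedding.

The proof turns the automorphisms to our advantage. They force a line bundle
that descends to be divisible on the stack by $P$, which is about $e^g$. On the
other hand, each single automorphism has order $e^{o(g)}$, and we show that the
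Seshadri constants of $\alpha$ on the stack are at least $1/(2N^{13})$. So $L$
is a very high power of a line bundle on the stack which is, locally, already
positive enough. This makes its coordinate ring a high Veronese subring of a
ring whose syzygies we can bound.

Divisibility is proved in \S\ref{prelim}. The geometric core is
\S\ref{repeated}, which bounds how often one curve can occur in a family. We
use this bound to produce sections in \S\ref{basepoints}. After the algebra of
\S\ref{weighted}, we prove Koszulness and $N_p$ in \S\ref{koszulness}, and
identify the quadrics in \S\ref{quadrics}.

\section{Preliminary Results}\label{prelim}

\begin{Notation}
We write line bundles additively or multiplicatively, and omit pullbacks when
no confusion can arise. We write $F\ge F'$ if $F-F'$ is nef. A line bundle on a
stack is \emph{ample} if some power of it comes from an ample line bundle on
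the coarse space. A line bundle that descends has the same cohomology on both
spaces. We put $d:=3g-3+n$, so that $d+1\le 3N/2$.
\end{Notation}

Our reference for moduli of curves is \cite{ACG}. The class $\alpha$ makes
sense on every $\cM_{h,k}$; it is the class called $\kappa_1$ in \cite{AC2}.
It pulls back to the sum of the classes $\alpha$ under gluing maps, and
$\alpha=\pi^*\alpha+\psi_i$ if $\pi$ forgets the $i$-th point. The classes
$\lambda$ and $\psi_i$ are nef. For $k=0$, the class $11\lambda-\delta$ is nef
and $\alpha$ is ample \cite{CH}. Attaching fixed curves at the markings shows
that $11\lambda+\psi-\delta$ is nef and $\alpha$ is ample for all $(h,k)$.

\begin{Lemma}\label{classes}
On $\cM_{h,k}$ we have
$$
\lambda\le\alpha,\qquad \psi_i\le\alpha,\qquad
-\alpha\le\delta\le(11+k)\alpha,\qquad K_{\cM_{h,k}}\le3\alpha .
$$
Moreover $\pi^*\alpha\le\alpha$ for every forgetful map $\pi$.
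\end{Lemma}

\begin{proof}
The first inequality is the nefness of $11\lambda+\psi-\delta$. The formula
$\alpha=\pi^*\alpha+\psi_i$ gives the second inequality and the last assertion.
(On $\cM_{0,3}$ and $\cM_{1,1}$ we have $\psi_i=\alpha$.) The rest follows from
$\delta=12\lambda+\psi-\alpha$ and $K=\alpha+\lambda-\delta$.
\end{proof}

\begin{Lemma}\label{orders}
Every automorphism of a stable $n$-pointed curve of genus $g$ has order at most
$E$, and $\log E=o(g)$.
\end{Lemma}

\begin{proof}
The map $\cM_{g,n}\to\cM_g$ is representable, hence injective on automorphism
groups. The automorphism group of a stable curve $C$ acts faithfully on the
semi-abelian variety $\Pic^0(C)$ by \cite[Theorem 1.13]{DM}. So it acts
faithfully on the lattice $H^1(C,\bZ)$, whose rank is at most $2g$. Finally,
the largest finite order of an element of $GL_r(\bZ)$ is
$\exp((1+o(1))\sqrt{r\log r})$ by \cite{LN}.
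\end{proof}

\begin{Proposition}\label{divisible}
A line bundle that descends to $\oM_{g,n}$ is divisible by $P$ in
$\Pic(\cM_{g,n})$.
\end{Proposition}

\begin{proof}
The group $\Pic(\cM_{g,n})$ is free on $\lambda$, the $\psi_j$, and the
boundary classes $\delta_{\rm irr}$, $\delta_{i,I}$, see \cite{AC1}. Let $L$
descend, and let $\ell=2h+1$ be a prime with $2\le h\le g/2$. We show that
$\ell$ divides every coefficient of~$L$.

Let $D$ be the smooth curve $y^2=x^\ell+1$, of genus $h$. Let
$\sigma(x,y)=(\zeta x,y)$, where $\zeta$ is a primitive $\ell$-th root of unity.
The fixed points of $\sigma$ are $o^\pm=(0,\pm1)$ and $\infty$, with local
parameters $x$ and $x^h/y$. So $\sigma$ acts on the cotangent lines there by
$\zeta$ and $\zeta^h$. The basis $x^{i-1}dx/y$, $1\le i\le h$, shows that it
acts on $\det H^0(\omega_D)$ by $\zeta^{h(h+1)/2}\ne1$.

Suppose $D$ is a component of a stable pointed curve $C$, and all special
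points on $D$ are fixed by $\sigma$. Extend $\sigma$ by the identity on the
other components. It acts on the fibre of $\lambda$ as on $\det H^0(\omega_D)$,
and on the fibre of $\psi_j$ as on the cotangent line at the $j$-th marking.
It acts on the fibre of a boundary class as on the tensor product of the tangent
lines to the branches of all nodes of that type.

For each generator other than $\lambda$ we build such a curve, using a point
$z\in\{o^+,\infty\}$.
\begin{itemize}
\item For $\psi_j$, put the $j$-th marking at $z$. At $o^-$ attach a smooth
curve of genus $g-h$ carrying the other markings.
\item For $\delta_{\rm irr}$, attach a smooth curve of genus $g-h-1\ge1$,
carrying all markings, at both $z$ and $o^-$.
\item For $\delta_{i,I}$ we may assume $i\le g/2$. At $z$ attach a smooth curve
of genus $i$ carrying the markings in $I$. At $o^-$ attach one of genus
$g-h-i\ge0$ carrying the others, and stabilize.
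\end{itemize}
Let $c$ be the coefficient in $L$ of the generator in question. The two choices
of $z$ give eigenvalues of $\sigma$ on $L$ whose ratio is
$\zeta^{\pm(h-1)c}$. Both eigenvalues equal $1$, so $\ell$ divides $c$. Any one
of these curves now shows that $\ell$ also divides the coefficient
of~$\lambda$.
\end{proof}

\section{Repeated fibres}\label{repeated}

In this section $T$ is a smooth connected projective curve, and $Z$ is an
effective divisor on $T$, viewed as a subscheme. Degrees of tautological
classes are taken on $T$. A family over $T$ is \emph{isotrivial} if all its
fibres are isomorphic. The inequalities below may be checked after a finite
base change, which multiplies both sides by its degree.

\begin{Theorem}\label{seshadri}
Consider a non-isotrivial family of stable $n$-pointed curves of genus $g$ over
$T$. If its restriction to $Z$ is isomorphic to $C\times Z$ for some stable
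pointed curve $C$, then
$$
\deg Z\le 2N^{13}\deg\alpha .
$$
\end{Theorem}

The main case is that of a smooth curve without markings. Here we need
invariants of small weight, and we take them from the critical values of a
function with a single pole.

Let $D$ be a smooth curve of genus $h\ge2$, and let $q\in D$ be a point which
is not a Weierstrass point. There is a function $f$ with polar divisor $(h+1)q$,
unique up to $f\mapsto af+b$. The form $df$ has $3h$ zeros, counted with
multiplicity. Let $v_1,\dots,v_{3h}$ be the values of $f$ at these zeros, and
choose $b$ so that $\sum v_i=0$. Divide the $j$-th elementary symmetric
function of the $v_i$ by the $j$-th power of the leading coefficient of $f$ at
$q$. This gives a canonical element
$$
\varepsilon_j(D,q)\in(\omega_D|_q)^{\otimes j(h+1)},\qquad 2\le j\le 3h .
$$
The construction works in families and commutes with base change: one takes the
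characteristic polynomial of $f$ on the zero scheme of $df$, which is finite
and flat over the base.

Now let $\pi:Y\to T$ be a family of stable curves of genus $h\ge2$ with smooth
general fibre. The surface $Y$ is normal. Put $\omega=\omega_{Y/T}$. The
Wronskian $w$ is a non-zero section of $\omega^{h(h+1)/2}\otimes\lambda^{-1}$.
Hence
$$
u_j:=w^{j(h+2)}\varepsilon_j
$$
is a rational section of $\cN^j$, where
$$
\cN:=\omega^s\otimes\lambda^{-h-2},\qquad
s:=(h+1)+\tfrac12h(h+1)(h+2)\le2h^3 .
$$

\begin{Lemma}\label{regular}
The sections $u_j$ are regular on $Y$.
\end{Lemma}

\begin{proof}
By normality it suffices to work over the completed local ring $A$ of $Y$ at a
prime divisor. Let $\cC\to\Spec A$ be the pullback of the family, with its
tautological section $q$. This section lies in the smooth locus, since $\pi$ is
smooth outside a finite set. Choose a coordinate $z$ along $q$ and a basis
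$\eta_1,\dots,\eta_h$ of $H^0(\omega_{\cC/A})$. These choices trivialize
$\omega$ and $\lambda$ over $A$.

On the generic fibre, scale $f$ to have principal part
$z^{-h-1}+\sum_{i=1}^ha_iz^{-i}$. The equations
$\operatorname{Res}_q(f\eta_j)=0$ form a linear system for the $a_i$ with
coefficients in $A$. Its determinant is $w$ up to a unit. So $wa_i\in A$, and
the principal part of $wf$ is a section of $\cO((h+1)q)/\cO$. The image of this
section in the free module $H^1(\cO_\cC)$ vanishes generically, hence vanishes.
Thus $wf$ differs by a constant from a function $F$ which is regular on
$\cC\setminus q$ and has an expansion
$$
F=z^{-h-1}(w+c_1z+c_2z^2+\cdots),\qquad c_i\in A .
$$

Let $y$ be a zero of $dF$ on the geometric generic fibre. It extends to a
section over a finite extension $A'$ of the discrete valuation ring $A$. If
this section does not meet $q$, then $F(y)\in A'$. Otherwise $z(y)$ is a
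non-zero element of the maximal ideal, and
$$
(h+1)w+hc_1z(y)+(h-1)c_2z(y)^2+\cdots=0 .
$$
So $z(y)$ divides $w$. In both cases $w^{h+1}F(y)\in A'$. After subtracting the
mean of these values we see that every $w^{h+2}v_i$ is integral over $A$.
Therefore $u_j\in A$.
\end{proof}

\begin{Proposition}\label{unpointed}
Suppose $Y\to T$ is not isotrivial, and its restriction to $Z$ is isomorphic to
$D\times Z$ with $D$ smooth. Then $\deg Z\le(2h)^{12}\deg\alpha$.
\end{Proposition}

\begin{proof}
The $\varepsilon_j(D',q)$, up to weighted scaling, determine the branch points
of the degree $h+1$ cover $f:D'\to\bP^1$ up to scaling. By the Riemann
existence theorem they determine the pair $(D',q)$ up to finitely many
possibilities. The family is not isotrivial and $h\ge2$, so the pairs
parametrized by $Y$ have two moduli. Hence the rational map from $Y$ to
weighted projective space given by the $u_j$ has two-dimensional image.
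Equivalently, the graded domain generated by the $u_j$ has dimension $3$.

Choose $u_i,u_j,u_k$ algebraically independent, and put $e=ijk\le(3h)^3$. Then
$$
x_1=u_i^{jk},\qquad x_2=u_j^{ik},\qquad x_3=u_k^{ij}
$$
are algebraically independent sections of $\cN^e$. The same construction on $D$
gives three sections of a line bundle of degree $b=es(2h-2)$. These satisfy a
non-zero homogeneous relation $Q$ of degree at most $b$. Indeed, either they
are linearly dependent, or they map $D$ onto a plane curve of degree at
most~$b$.

The section $Q(x_1,x_2,x_3)$ is not zero. It vanishes on the scheme
$\pi^{-1}(Z)\cong D\times Z$, because the construction commutes with base change
away from the Weierstrass points, and this locus is schematically dense. So its
divisor contains $\pi^*Z$. We intersect with the nef class $\omega$, using
$\omega^2=\deg\alpha$ and $\deg\lambda\ge0$:
$$
(2h-2)\deg Z\ \le\ be\,(\cN\cdot\omega)\ \le\ bes\deg\alpha .
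$$
Thus $\deg Z\le e^2s^2\deg\alpha$, and $e^2s^2\le2916\,h^{12}\le(2h)^{12}$.
\end{proof}

\begin{Corollary}\label{pointed}
Consider a non-isotrivial family $T\to\cM_{h,k}$ with smooth general fibre,
where $2h\le N$ and $k\le N$. Let $\Sigma$ be a set of $k$ points on a smooth
curve $D$. Suppose that over each connected component of $Z$ the family is the
constant family $(D,\Sigma)$, for some ordering of $\Sigma$. Then
$\deg Z\le N^{12}\deg\alpha$.
\end{Corollary}

\begin{proof}
We may assume $Z\ne0$. We use Lemma~\ref{classes} throughout.

If $h=0$, some cross-ratio of four markings is a non-constant map $T\to\bP^1$,
of degree at most $\deg\alpha$. It is constant on each component of $Z$, and
takes at most $k^4$ values on $Z$. So $\deg Z\le k^4\deg\alpha$.

If $h\ge2$, forget all the markings. If $h=1$, forget all but the first.
Suppose that the resulting family is not isotrivial. For $h\ge2$ apply
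Proposition~\ref{unpointed}. For $h=1$ the divisor $Z$ lies in one fibre of the
$j$-invariant, whose degree is $12\deg\lambda\le12\deg\alpha$.

Otherwise, after a base change the resulting family is $D\times T$, with a
constant origin if $h=1$. The markings give maps $T\to D$, and one of them,
say $s$, is not constant. The pullback by $s$ of $\omega_D$ (for $h\ge2$) or
of the origin (for $h=1$) is a cotangent class from $\cM_{h,1}$ or $\cM_{1,2}$.
Hence $\deg s\le\deg\alpha$. Stable curves have no infinitesimal automorphisms,
so $s$ is constant on each component of $Z$. For $h\ge2$ its values on $Z$ lie
in $\Aut(D)\cdot\Sigma$, which has at most $84hk$ points. For $h=1$ they lie in
the images of $\Sigma$ under the automorphisms of $D$ that take some point of
$\Sigma$ to the origin. This gives at most $6k^2$ values. All these constants
are at most $N^{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seshadri}]
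After a base change, $T\to\cM_{g,n}$ factors through a gluing map
$$
\prod_v\cM_{h_v,k_v}\longrightarrow\cM_{g,n}
$$
in such a way that each family $T\to\cM_{h_v,k_v}$ has smooth general fibre.
Here $2h_v\le N$ and $k_v\le N$. The degree of $\alpha$ is the sum of its
degrees on the factors, and these are non-negative. Fix a factor $v$ whose
family is not isotrivial.

The gluing map is representable, finite and unramified \cite{Kn}. So the
$v$-th family is constant over each connected component of $Z$, and its fibre
there is a connected component of a partial normalization of $C$.

The part of $Z$ over which this fibre is singular lies in the pullback of the
boundary of $\cM_{h_v,k_v}$. By Lemma~\ref{classes} it has degree at most
$(11+N)\deg\alpha$. Over the rest of $Z$, the fibre is the normalization of an
irreducible component of $C$, marked by its special points in some order. There
are at most $N$ components, and by Corollary~\ref{pointed} each contributes at
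most $N^{12}\deg\alpha$. Finally $11+N+N^{13}\le2N^{13}$.
\end{proof}

\section{Base points}\label{basepoints}

We now apply the usual Seshadri constant argument \cite{De} on the stack. We
need the following form of Kodaira vanishing \cite[Theorem 2.1]{MO}. On a smooth
proper Deligne--Mumford stack over $\bC$ with projective coarse space, a line
bundle $F$ with $F-K$ ample has no higher cohomology.

\begin{Proposition}\label{sections}
Let $F$ be a line bundle on $\cM_{g,n}$ with $F\ge4N^{14}\alpha$. Then
$H^i(F)=0$ for $i>0$. If $x$ is a point such that $\Aut(x)$ acts trivially on
the fibre $F_x$, then $F$ has a section which does not vanish at $x$.
\end{Proposition}

\begin{proof}
The first claim follows from $K\le3\alpha$. For the second, let $I_x$ be the
ideal of the reduced closed substack $B\Aut(x)$. Let
$\beta:\mathcal X\to\cM_{g,n}$ be its blow-up, with exceptional divisor
$\Theta$. Then $\mathcal X$ is smooth, and
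$K_{\mathcal X}=\beta^*K+(d-1)\Theta$.

We claim that $2N^{13}\alpha-\Theta$ is nef. It has non-negative degree on
curves in $\Theta$, because $-\Theta$ is relatively ample. For any other
$T\to\mathcal X$, the pullback $Z$ of $\Theta$ maps to $B\Aut(x)$. So the family
of curves is constant over $Z$, with fibre $x$. If the family over $T$ is
isotrivial then $Z=0$. Otherwise Theorem~\ref{seshadri} applies. This proves
the claim.

Since $t\alpha-\Theta$ is ample for large $t$, it is ample for all
$t>2N^{13}$. Now
$$
(F-\Theta)-K_{\mathcal X}\ \ge\ (4N^{14}-3)\alpha-d\,\Theta ,
$$
and $4N^{14}-3>3N^{14}\ge2dN^{13}$. So the left side is ample, and
$H^1(\mathcal X,F(-\Theta))=0$. As $\beta_*\cO(-\Theta)=I_x$, we get
$H^1(F\otimes I_x)=0$. Hence $H^0(F)$ surjects onto $(F_x)^{\Aut(x)}$.
\end{proof}

For the rest of the paper we put
$$
c:=2(d+1)E^3 .
$$

\begin{Corollary}\label{module}
Let $H$ be a line bundle on $\cM_{g,n}$ with $H\ge4N^{14}\alpha$, and suppose
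that $H^m$ descends. Let $R=\bigoplus_{j\ge0}H^0(H^j)$. There are sections
$x_i\in R_{w_i}$, $1\le i\le r$, with the following properties.
\begin{enumerate}
\item They have no common zero, and $r\le(d+1)E$.
\item Each $w_i$ divides $m$, and $w_i\le E$.
\item $R$ is a finite module over the weighted polynomial ring
$S=\bC[x_1,\dots,x_r]$. All terms of its minimal free resolution are sums of
modules $S(-s)$ with $0\le s\le c$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For a point $x$, let $e(x)$ be the order of the character by which $\Aut(x)$
acts on $H_x$. It divides $m$. The image of a character is cyclic, so
$e(x)\le E$ by Lemma~\ref{orders}. By Proposition~\ref{sections}, $x$ is not a
base point of $H^{e(x)}$. For each value $e$ that occurs, take $d+1$ general
sections of $H^e$. Their common zero set is the base locus of $H^e$. Together
these sections satisfy (1) and (2).

Their Koszul complex, twisted by $H^j$, is an exact complex of sheaves with
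terms
$$
\mathcal K_q=\bigoplus_{|I|=q}H^{\,j-\sum_{i\in I}w_i}.
$$
Negative powers of $H$ have no sections. So the $i$-th homology of
$H^0(\mathcal K_\bullet)$ is $\Tor_i^S(R,\bC)_j$. Breaking the complex into
short exact sequences shows that this homology vanishes if
$H^q(\mathcal K_{i+1+q})=0$ for $1\le q\le d$. By Proposition~\ref{sections},
this is the case when $j>(i+d+1)E$. Only $i\le r$ matters, and
$(r+d+1)E\le c$. This gives (3).
\end{proof}

\section{Weighted polynomial rings}\label{weighted}

In this section $S=\bC[x_1,\dots,x_r]$ has weights $w_i\le E$, all dividing
$m$, and we assume
$$
c\ge2rE^2,\qquad m\ge3c .
$$
For an exponent vector $b$ we write $|b|=\sum w_ib_i$. We use repeatedly that
if $|b|\ge rE^2$, then $b_i\ge E$ for some $i$. For a graded module $M$ we put
$M^{(m)}=\bigoplus_kM_{km}$, graded by $k$. Let $B=S^{(m)}$.

General results on toric varieties \cite{HSS} apply only after multiplying $m$
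by about the dimension. We avoid this by using that $m$ is large compared with
the individual weights.

\begin{Lemma}\label{rounding}
A monomial $x^b$ with $|b|\ge m+c$ has a divisor of degree $m$.
\end{Lemma}

\begin{proof}
We may assume $b_1\ge E$. For each $j\ge2$, split $x_j^{b_j}$ into blocks
$x_j^{w_1}$ and a remainder with exponent less than $w_1$. The remainders have
total degree less than $rE^2$. Multiply blocks together for as long as the
degree stays at most $m$, and let $m-t$ be the degree reached. Then $t$ is a
non-negative multiple of $w_1$.

If some block did not fit, then $t<w_1E\le w_1b_1$. If all blocks were used,
then $t\le m-(|b|-w_1b_1-rE^2)\le w_1b_1$. In both cases we can complete the
product by $x_1^{t/w_1}$.
\end{proof}

\begin{Lemma}\label{betti}
Let $J\subset S$ be the ideal generated by $S_a$. Then $\Tor_i^S(J,\bC)$ lives
in degrees less than $a+c$, for all $i$.
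\end{Lemma}

\begin{proof}
In multidegree $b$ this group is the reduced homology $\tilde H_{i-1}$ of the
simplicial complex
$$
\Delta_b=\{I\subset\{1,\dots,r\}: x^{b-1_I}\in J\},
$$
where $1_I$ is the indicator vector of $I$, see \cite[Theorem 1.34]{MS}.
Suppose $|b|\ge a+c$. We may assume $b_1\ge E$. We show that $\Delta_b$ is a
cone with vertex~$1$.

Let $I\in\Delta_b$ with $1\notin I$. Choose $z\le b-1_I$ with $|z|=a$. It is
enough to arrange that $z_1<b_1$. So suppose $z_1=b_1\ge E$. The vector
$b-1_I-z$ has degree at least $c-rE\ge rE^2$. Hence its $j$-th entry is at least
$E$ for some $j\ne1$. Decrease $z_1$ by $w_j$ and increase $z_j$ by $w_1$. The
new vector has degree $a$ and still lies between $0$ and $b-1_I$.
\end{proof}

\begin{Proposition}\label{linear}
For $0\le s\le c$ let $Q_s=\bigoplus_{k\ge1}S_{km-s}$. Then
$\Tor_i^B(Q_s,\bC)$ lives in degrees at most $i+1$. In particular $B$ is Koszul.
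\end{Proposition}

\begin{proof}
Put $a=m-s$. Let $K$ be the kernel of $S_a\otimes S\to S(a)$, where the vector
space $S_a$ is placed in degree $0$. Repeated use of Lemma~\ref{rounding} gives
$S_aS_{km}=S_{a+km}$ for all $k\ge0$. So we have an exact sequence
$$
0\to K^{(m)}(-1)\to S_a\otimes B(-1)\to Q_s\to0 .
$$
This proves the case $i=0$.

By Lemma~\ref{betti}, $K$ has a finite resolution by sums of modules $S(-s')$
with $0<s'<c$. Therefore $K^{(m)}$ has a finite resolution by sums of modules
$Q_{s'}$. We induct on $i$, for all $s$ at once. By the inductive hypothesis,
$\Tor^B_{i-1}(K^{(m)},\bC)$ lives in degrees at most $i$. The exact sequence
then gives the claim for $\Tor_i^B(Q_s,\bC)$. The last assertion follows because
$Q_0$ is the maximal ideal of~$B$.
\end{proof}

\section{Koszulness of $L$}\label{koszulness}

\begin{Theorem}\label{criterion}
Let $g\ge3$, $n\ge0$ and $p\ge1$. Let $L$ be a line bundle on $\oM_{g,n}$.
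Suppose that on the stack $L=H^m$, where
$$
H\ge4N^{14}\alpha,\qquad m\ge(p+2)c .
$$
Then
\begin{enumerate}
\item $L$ is very ample, and its coordinate ring is Koszul;
\item $L$ satisfies $N_p$;
\item the homogeneous ideal is generated by Segre quadrics, attached to the
factorizations $L=H^j\otimes H^{m-j}$.
\end{enumerate}
\end{Theorem}

We first deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{effective}]
We have $(p+2)c\le3(p+2)NE^3\le P$. Multiply prime factors of $P$ together until
the product $m$ first reaches $(p+2)c$. Each factor is at most $N$, so
$m\le3(p+2)N^2E^3$. By Proposition~\ref{divisible} we can write $L=H^m$ on the
stack. Then $H\ge(\tau/m)\alpha\ge4N^{14}\alpha$, and Theorem~\ref{criterion}
applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{koszul} and \ref{np}]
By Proposition~\ref{divisible}, $P$ divides $a$ and $b$. So both $b$ and
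$a-11b$ are at least $P$, and
$$
L=b(11\lambda+\psi-\delta)+(a-11b)\lambda\ \ge\ P\alpha .
$$
Take $p=\lceil2^{g/2}\rceil$. By Lemma~\ref{orders}, uniformly for
$n\le2^{g/20}$,
$$
\log\tau\le\Bigl(\frac12+\frac{16}{20}\Bigr)g\log2+o(g)\le0.91\,g+o(g).
$$
By the prime number theorem $\log P=g+o(g)$. Hence $\tau\le P$ for large $g$,
and Theorem~\ref{effective} applies.
\end{proof}

The same argument shows that the three theorems remain true if $L$ is tensored
with any nef line bundle on $\oM_{g,n}$.

We turn to Theorem~\ref{criterion}. Take $R$ and $S$ as in
Corollary~\ref{module}. The assumptions of \S\ref{weighted} hold, and
$R^{(m)}=\bigoplus_kH^0(L^k)$. As in \cite{KT}, we use the following change of
rings criterion, see \cite[Chapter 2, \S5]{PP} and \cite[\S5]{KT}.

\begin{Lemma}\label{change}
Let $B\to A$ be a homomorphism of graded algebras with $B_0=A_0=\bC$. If $B$ is
Koszul and $\Tor_i^B(A,\bC)$ lives in degrees at most $i+1$ for all $i$, then
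$A$ is Koszul.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{criterion}(1)]
By Corollary~\ref{module}, $R^{(m)}$ has a finite resolution by sums of copies
of $B$ and of the modules $Q_s$ with $0<s\le c$. By Proposition~\ref{linear},
$\Tor_i^B(R^{(m)},\bC)$ lives in degrees at most $i+1$. So $R^{(m)}$ is Koszul
by Lemma~\ref{change}. In particular it is generated in degree one. Since $L$
is ample, it is very ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}(2)]
Let $M_L$ be the kernel of $H^0(L)\otimes\cO\to L$. By the standard criterion
\cite[\S1]{EL}, it suffices to show that
\begin{equation}\label{vanish}
H^1(\textstyle\bigwedge^qM_L\otimes L^k)=0
\qquad\text{for } 1\le q\le p+1,\ k\ge1 .
\end{equation}

The ideal $J$ generated by $S_m$ contains a power of each variable. Its minimal
resolution, followed by the inclusion $J\subset S$, is therefore a bounded
exact complex of vector bundles on $\Spec S\setminus\{0\}$. Such a complex is
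locally split. Since the $x_i$ have no common zero, it gives an exact complex
on $\cM_{g,n}$. By Lemma~\ref{betti}, the kernel $M$ of $S_m\otimes\cO\to L$ has
a finite left resolution by sums of line bundles $H^{-s}$ with $0<s<c$.

It follows that $M^{\otimes q}\otimes L^k$ has a finite left resolution by sums
of line bundles $H^j$ with $j\ge km-qc$. For $0\le q\le p+1$ and $k\ge1$ these
exponents are positive. So $M^{\otimes q}\otimes L^k$ has no higher cohomology,
by Proposition~\ref{sections}.

Let $M'$ be the kernel of $(S_m\oplus H^0(L))\otimes\cO\to L$. It is an
extension of a trivial bundle by $M$, so the same vanishing holds for $M'$.
The evaluation map of $S_m$ factors through $H^0(L)$, so $M_L$ is a direct
summand of $M'$. Thus $\bigwedge^qM_L$ is a direct summand of
$(M')^{\otimes q}$, which proves \eqref{vanish}.
\end{proof}

\section{Quadrics}\label{quadrics}

We keep the notation of \S\ref{koszulness}. Let $W$ be the quotient of
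$\Sym^2R_m$ by the span of the Segre quadrics
$$
(uv)\cdot(u'v')-(uv')\cdot(u'v),\qquad
u,u'\in R_j,\quad v,v'\in R_{m-j},\quad 0\le j\le m .
$$
We write $[f][f']$ for the class of $f\cdot f'$ in $W$.

\begin{Lemma}\label{swap}
Let $y,y'\in R$ be homogeneous, and suppose that $yx^a$ and $y'x^{a'}$ have
degree $m$. If $z\le a+a'$ and $|z|=m$, then
$$
[yx^a][y'x^{a'}]=[yy'x^{a+a'-z}][x^z].
$$
\end{Lemma}

\begin{proof}
Write $z=t+t'$ with $0\le t\le a$ and $0\le t'\le a'$. Take the Segre quadric
with
$$
u=yx^{a-t},\qquad u'=x^{t'},\qquad v=x^t,\qquad v'=y'x^{a'-t'}.
$$
Here $u,u'$ have degree $|t'|$, and $v,v'$ have degree $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}(3)]
The ideal is generated by quadrics, because $R^{(m)}$ is Koszul. So we have to
show that multiplication $\mu:W\to R_{2m}$ is injective. We construct a
surjection $\theta:R_{2m}\to W$ with $\mu\theta=\mathrm{id}$.

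By Corollary~\ref{module}, the $S$-module $R$ has generators $y_\nu$ and
relations, all of degree at most $c$. Let $F$ be the free $S$-module with basis
$e_\nu$ mapping to $y_\nu$. If $e_\nu x^b$ has degree $2m$, then $|b|\ge m+c$.
By Lemma~\ref{rounding} there is $z\le b$ with $|z|=m$. Put
$$
\theta(e_\nu x^b)=[y_\nu x^{b-z}][x^z].
$$
Lemma~\ref{swap} with $y'=1$ shows that this does not depend on $z$. We obtain
a linear map $\theta:F_{2m}\to W$.

The kernel of $F_{2m}\to R_{2m}$ is spanned by elements $\rho\,x^b$, where
$\rho=\sum e_\nu\rho_\nu$ is a relation of degree at most $c$. Again
$|b|\ge m+c$, so we can use one $z\le b$ for all terms of $\rho\,x^b$. This gives
$$
\theta(\rho\,x^b)=\Bigl[\sum y_\nu\rho_\nu\,x^{b-z}\Bigr][x^z]=0 .
$$
Thus $\theta$ is defined on $R_{2m}$, and clearly $\mu\theta=\mathrm{id}$.

Finally, $W$ is spanned by the classes $[y_\nu x^a][y_{\nu'}x^{a'}]$. For such a
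class $|a+a'|\ge2m-2c\ge m+c$. By Lemmas~\ref{rounding} and \ref{swap} it equals
$[f][x^z]$ for some $f\in R_m$ and some monomial $x^z$ of degree $m$. Expanding
$f$ in the generators shows that this is $\theta(fx^z)$. So $\theta$ is
surjective.
\end{proof}

\end{document}
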